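# State evolution for all time: long-memory message passing with Haar matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeuchi proved state evolution for a general long-memory message-passing model, for a fixed number of iterations as the dimension $N$ tends to infinity. For smooth updates we extend the horizon to $c\log N$ iterations without any non-degeneracy assumption. For fading memory, under two explicit stability conditions, we remove the horizon altogether: state evolution holds simultaneously for all iterations with error $O(N^{-1/2}\log^3N)$, and the algorithm converges geometrically at fixed $N$. Bayes-optimal OAMP/VAMP satisfies the conditions for almost every noise level.

## 1. Previous results and what is new

The main theorem of [1] gives Gaussian state evolution (SE) for iterations driven by a Haar orthogonal matrix, where each update may depend on the whole history. The best results I know on the number of iterations are the following.

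- **Haar matrices.** Later extensions such as [2, 3] keep the number of iterations fixed. Cademartori and Rush [4] reach order $\log N/\log\log N$ for generalized VAMP, which has no memory.
- **Gaussian matrices.** Reeves [5] reaches a logarithmic horizon for long-memory methods, with bounds that depend on the condition number of the SE covariance. Li and Wei [6] reach $N/\mathrm{polylog}\,N$ in particular models. Celentano, Fan and Mei [7] prove convergence of AMP at fixed $N$ for $\mathbb Z_2$-synchronization at large signal strength.
- **Convergence of OAMP/VAMP** [8, 9]. At fixed $N$, this is known under strong convexity assumptions [10]. For the Bayes-optimal algorithm, Takeuchi [11] proves that the SE recursion converges and explicitly leaves finite systems aside. Statistical physics predicts that the de Almeida–Thouless (AT) condition governs convergence [12, 13].

We prove three results for Haar matrices.

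1. SE holds for $c\log N$ iterations, with long memory and no condition number (Theorem 1).
2. Under a frequency-dependent AT condition and a variance stability condition, SE holds for **all** iterations at once, and the finite-dimensional algorithm converges (Theorem 2).
3. These conclusions apply to Bayes-optimal OAMP/VAMP for almost every noise level, without convexity or signal-strength assumptions (Corollary 3).

We need more smoothness than [1], which assumes only Lipschitz updates. We do not treat the second theorem of [1], on the original AMP algorithm.

## 2. Model and theorems

Identify $\mathbb R^N$ with $L^2$ of the uniform measure on $\{1,\dots,N\}$. On any probability space, $\langle u\rangle$ is the mean, $\langle u,v\rangle=\langle uv\rangle$ and $\|u\|^2=\langle u^2\rangle$. The ordinary Euclidean norm is $|\cdot|$.

There are two sides $\sigma\in\{0,1\}$, and time $t$ belongs to side $\sigma(t)=t\bmod 2$. Each side has deterministic side information $\xi^\sigma:\{1,\dots,N\}\to\mathbb R^d$, with empirical law $\mu_N^\sigma$. We omit $\sigma$ when it is clear. Let $V$ be Haar on $O(N)$, and put $V_t=V$ for even $t$ and $V_t=V^{\mathsf T}$ for odd $t$.

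Write $z_{[t]}=(z_t,z_{t-2},\dots)$, with $z_s=0$ for $s<0$. Let $f_t(a;\xi)$ be a real function of $a=(a_0,\dots,a_{\lfloor t/2\rfloor})$ and $\xi$, applied coordinatewise. For a history $h=(h_0,h_1,\dots)$ define
$$F_t(h)=\kappa(\omega)\Big(f_t(h;\xi)-\sum_j\omega_jh_j\Big),\qquad \omega_j=\langle\partial_jf_t(h;\xi)\rangle,\quad \omega=\sum_j\omega_j .$$
Put $F_{-1}=f_{-1}(\xi^1)$. The iteration is
$$z_{t+1}=V_tF_t(z_{[t]}),\qquad t\ge-1. \tag{1}$$
For $\kappa\equiv1$ this is the general error model of [1], conditioned on everything except $V$. The gain $\kappa$ lets us also cover the normalization used by OAMP/VAMP.

**State evolution.** Given laws for $\xi^0,\xi^1$, let $(Z_t)_{\sigma(t)=\sigma}$ be a centered Gaussian process, independent of $\xi^\sigma$, with
$$\mathbb E Z_{s+1}Z_{t+1}=\mathbb E\,F_s(Z_{[s]})F_t(Z_{[t]})\qquad(s\equiv t \bmod 2).$$
We write $Z^N$ for the process defined by the laws $\mu_N^\sigma$.

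A *test* is a Borel function $p(a_1,\dots,a_k;\xi)$ with $|p(a;\xi)-p(a';\xi)|\le k^{-1}\sum_i|a_i-a_i'|$. For $T\le\infty$ put
$$\mathrm{Err}_T(p)=\sup\Big|\,\|p(z_{t_1},\dots,z_{t_k};\xi)\|-\|p(Z^N_{t_1},\dots,Z^N_{t_k};\xi)\|\,\Big|,$$
where the supremum is over $t_1,\dots,t_k\le T$ of equal parity. By polarization, such bounds control all averages of products of two Lipschitz functions.

**(A)** Each $f_t$ is $C^2$ in $a$. The quantities $\sum_j\sup|\partial_jf_t|$, $\sum_{i,j}\sup|\partial_i\partial_jf_t|$, $\|f_t(0;\xi)\|$, $|\kappa|$, $|\kappa'|$ and $|\kappa''|$ are at most $L$.

**Theorem 1.** Assume (A) and $\|Z_t^N\|\le B$ for $t\le T$. There is $C=C(L,B)$ such that, for every test with $k\le T+1$ and every $r\ge1$,
$$\mathbb P\big(\mathrm{Err}_T(p)>\varepsilon\big)\le e^{-r}\quad\text{whenever}\quad \varepsilon:=C^{T+1}\sqrt{(\log N+r)/N}\le1 .$$

For infinite time, the functions do not depend on $N$, and we assume fading memory. Fix $\lambda\in(0,1)$ and put $|a|_\lambda=\sum_j\lambda^j|a_j|$.

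**(F)** We have $\mu_N^\sigma\to\mu^\sigma$ in the Wasserstein distance $W_2$. There are functions $f_*^0,f_*^1$, defined and $C^2$ for $|a|_\lambda<\infty$, with the following property. Let $f$ be any $f_t$ or $f_*^\sigma$. Let $\partial$ be the identity, $\partial_i$ or $\partial_i\partial_j$, with weight $|\partial|=0$, $i$ or $i+j$ respectively. Then $\partial f$ is continuous in $\xi$, $|f(0;\xi)|\le L(1+|\xi|)$, and
$$|\partial f(a;\xi)-\partial f(a';\xi)|\le L\lambda^{|\partial|}|a-a'|_\lambda,$$
$$|\partial f_t-\partial f_*^{\sigma(t)}|(a;\xi)\le L\lambda^{t+|\partial|}(1+|a|_\lambda+|\xi|).$$

**(C)** The SE $Z$ for the laws $\mu^\sigma$ satisfies $\mathbb EZ_{2t+\sigma}^2\to v_\sigma>0$ and $\mathbb E(Z_{t+2}-Z_t)^2\to0$.

Define $F_*^\sigma$ from $f_*^\sigma$ as above, and write $\bar a=(a,a,\dots)$. Let $Z_*\sim N(0,v_\sigma)$ be independent of $\xi\sim\mu^\sigma$. Evaluate the scalars $\omega_j,\omega,\kappa,\kappa'$ at the history $\bar Z_*$, and define functions of $(a,\xi)\in\mathbb R\times\mathbb R^d$ by
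$$f^\circ=f_*(\bar a;\xi)-\omega a,\qquad \mathsf F=\kappa f^\circ,$$
$$d_j=\kappa\big(\partial_jf_*(\bar a;\xi)-\omega_j\big),\qquad w_j=\sum_i\partial_i\partial_jf_*(\bar a;\xi).$$
With expectations taken at $a=Z_*$, put
$$\chi_\sigma(\zeta)=\mathbb E\Big|\sum_j\zeta^jd_j\Big|^2,\qquad \alpha_\sigma(\zeta)=\frac1{v_\sigma}\sum_j\zeta^j\Big(\mathbb E[\mathsf Fd_jZ_*]+\kappa'\,\mathbb E[\mathsf Ff^\circ]\,\mathbb E[w_jZ_*]\Big).$$

**(S1)** $\chi_0(\zeta)\chi_1(\zeta)<1$ for all complex $|\zeta|=1$.

**(S2)** $\zeta\,\alpha_0(\zeta)\alpha_1(\zeta)\ne1$ for all $|\zeta|\le1$.

**Theorem 2.** Assume (A), (F), (C), (S1) and (S2). There are $c,C>0$ and $\rho<1$ such that the following hold for large $N$.

(a) With probability at least $1-e^{-cN}$, the limits $z_*^\sigma=\lim_t z_{2t+\sigma}$ exist, and $\|z_t-z_*^{\sigma(t)}\|\le C\rho^t$ for all $t$.

(b) For each fixed test $p$, with probability at least $1-2e^{-\log^3N}$,
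$$\mathrm{Err}_\infty(p)\le CN^{-1/2}\log^3N .$$

(c) If $p$ is continuous and $|p(0;\xi)|=O(1+|\xi|)$, then $\mathrm{Err}_\infty(p)\to0$ almost surely also with $Z$ in place of $Z^N$.

**The conditions without memory.** In this case $\chi_\sigma$ and $\alpha_\sigma$ are constants, (S1) is the AT condition, and $\alpha_\sigma$ is the derivative of the SE variance map.

For time-independent updates, the conditions are then nearly forced by (C). If $|\alpha_0\alpha_1|>1$, the variances can converge only by becoming constant. Next, let $\ell_t$ be the distance from $Z_{t+2}$ to the span of $Z_t$. Taylor's formula gives
$$\ell_{t+1}^2\ge\mathbb E\operatorname{Var}\big(F_*(Z_{t+2})\mid Z_t,\xi\big)=(\chi_{\sigma(t)}+o(1))\,\ell_t^2 .$$
So (C) and $\chi_0\chi_1>1$ force $\ell_t=0$ for all large $t$.

**Bayes-optimal OAMP/VAMP.** Let $y=Ax+w$ with $A=U\Sigma V^{\mathsf T}$. Assume:

- $V$, $(U,\Sigma)$, $x$ and $w\sim N(0,\Delta I)$ are independent.
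- The empirical law of the singular values, padded with zeros to length $N$, converges almost surely in $W_2$ to that of a variable $S$ with $\mathbb ES^2>0$.
- The entries of $x$ are i.i.d. copies of $X$, which is either bounded and nonconstant, or Bernoulli–Gaussian (a nontrivial mixture of $0$ and a centered Gaussian).

Let $\vartheta(r;\tau)$ be the posterior mean of $X$ observed in Gaussian noise of variance $\tau$, and let $m_1(\tau)$ be its mean-square error. Put
$$m_0(\tau)=\mathbb E\frac{\tau\Delta}{\Delta+\tau S^2},\qquad \Psi_\sigma(\tau)=\Big(\frac1{m_\sigma(\tau)}-\frac1\tau\Big)^{-1},$$
and set $\tau_0=\operatorname{Var}X$ and $\tau_{t+1}=\Psi_{\sigma(t)}(\tau_t)$.

The algorithm starts at $r_0=(\mathbb EX)\mathbf 1$ and iterates $r_{t+1}=(\hat x_t-\omega^{(t)}r_t)/(1-\omega^{(t)})$, where:

- for even $t$, $\hat x_t=r_t+\tau_tA^{\mathsf T}(\Delta I+\tau_tAA^{\mathsf T})^{-1}(y-Ar_t)$ and $\omega^{(t)}=\frac\Delta N\operatorname{tr}(\Delta I+\tau_tA^{\mathsf T}A)^{-1}$;
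- for odd $t$, $\hat x_t=\vartheta(r_t;\tau_t)$ and $\omega^{(t)}=\langle\vartheta'(r_t;\tau_t)\rangle$.

**Corollary 3.** For Lebesgue-almost every $\Delta>0$, almost surely,
$$\sup_{t\ge0}\big|\,\|\hat x_t-x\|^2-m_{\sigma(t)}(\tau_t)\big|\to0\qquad(N\to\infty).$$
Moreover, almost surely for all large $N$, the sequences $r_{2t}$ and $r_{2t+1}$ converge geometrically, with constants independent of $N$.

**Outline.** We sample $V$ one query at a time, following Bolthausen's conditioning method [14] (see also [15]). The revealed space splits into a nearly Gaussian part and its complement. On that space the linearized dynamics is block triangular, in the spirit of Haagerup's inequality [16]. Power iteration uses few queries, so even the worst perturbation can be placed in a revealed space. This turns average-case stability into worst-case stability.

We use Gaussian concentration throughout: an $\ell$-Lipschitz function of a standard Gaussian vector has variance at most $\ell^2$, and deviates from its mean by more than $s\ell$ with probability at most $2e^{-s^2/2}$.

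## 3. Splittings

A *system* consists of two probability spaces $\Omega_0,\Omega_1$ with side information, and a unitary $V_0:L^2(\Omega_0)\to L^2(\Omega_1)$. Put $V_1=V_0^{-1}$. The *orbit* of the system is defined by (1).

A *splitting* consists of closed subspaces $G_\sigma\perp M_\sigma$ of $L^2(\Omega_\sigma)$ with $V_\sigma M_\sigma=G_{1-\sigma}$ for both $\sigma$. Then also $V_\sigma G_\sigma=M_{1-\sigma}$. Put $S_\sigma=G_\sigma\oplus M_\sigma$.

**Ideal systems.** Let $\Omega_\sigma$ carry $\xi^\sigma\sim\mu_N^\sigma$ and an independent i.i.d. $N(0,1)$ sequence $(\tilde\gamma_i)$. Let $G_\sigma$ be the closed span of the $\tilde\gamma_i$, and let $M_\sigma=G_\sigma^\perp$. Any two unitaries $M_\sigma\to G_{1-\sigma}$ define a system with this splitting, which we call *ideal*.

Gaussian integration by parts gives
$$F_t(h)\in M_{\sigma(t)}\quad\text{whenever all }h_j\in G_{\sigma(t)}. \tag{2}$$
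By induction, the orbit of every ideal system lies in the spaces $G_\sigma$ and is a copy of $Z^N$.

**Splittings of the Haar system.** A *strategy* makes $n<N$ queries. Each query is a side $\sigma$ and a vector $y$, chosen measurably from earlier answers, and its answer is $V_\sigma y$.

Start with $G_\sigma=M_\sigma=0$. If a query $y$ is not in $S_\sigma$, let $m$ be the unit vector along its projection on $S_\sigma^\perp$. Add $m$ to $M_\sigma$ and $o=V_\sigma m$ to $G_{1-\sigma}$. This maintains a splitting. Every queried vector ends up in $S_\sigma$, and one orthogonal to the current $G_\sigma$ ends up in $M_\sigma$.

Given the past, $V$ restricted to $S_0^\perp$ is a uniform isometry onto $S_1^\perp$ [1, Lemma 1]. So on an enlarged probability space, the vector added at step $i$ is
$$o_i=(I-P)\gamma_i/\|(I-P)\gamma_i\| .$$
Here $P$ projects on the current $S_{1-\sigma}$, and $\gamma_i\sim N(0,I_N)$ is independent of the past. If step $i$ adds nothing, put $o_i=\gamma_i$.

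For $a\in\mathbb R^n$ let $\Gamma a=\sum a_i\gamma_i$ and $Oa=\sum a_io_i$. On vectors supported on the steps that enlarged $G_\sigma$, the map $O$ is an isometry onto $G_\sigma$.

**Lemma 4.** For $r\ge1$, with probability at least $1-e^{-r}$, both $\|O-\Gamma\|$ and $\|\Gamma\|-1$ are at most $C\sqrt{(n^2+r)/N}$.

*Proof.* We have $\|o_i-\gamma_i\|\le2\|P\gamma_i\|+|\|\gamma_i\|-1|$. The projections have rank at most $n$, so $N\sum_i\|P\gamma_i\|^2$ is stochastically dominated by a chi-square variable with $n^2$ degrees of freedom. The function $(N\sum_i(\|\gamma_i\|-1)^2)^{1/2}$ is 1-Lipschitz and has mean square at most $2n$. Finally, $\mathbb E\|\Gamma\|\le1+\sqrt{n/N}$. Apply Gaussian concentration to each. ∎

Call $G_\sigma$ *$\delta$-Gaussian* if, for every orthonormal family $g$ of one or two vectors in it, the law of $(g,\xi^\sigma)$ is within $W_2$-distance $\delta$ of $N(0,I)\otimes\mu^\sigma$.

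**Lemma 5.** Suppose $\mu_N^\sigma\to\mu^\sigma$ in $W_2$. For each $\delta\in(0,1]$ there are $c(\delta)>0$ and $N_0$ with the following property. For $N\ge N_0$, any strategy with $n\le N^{1/4}$ produces $\delta$-Gaussian $G_0,G_1$ with probability at least $1-e^{-c(\delta)N}$.

*Proof.* Fix an orthonormal family $a$ of one or two vectors in $\mathbb R^n$. Then $g=\Gamma a$ is a standard Gaussian array. The $W_2$-distance in question is an $N^{-1/2}$-Lipschitz function of this array, and it tends to zero in probability by the law of large numbers. So it exceeds $\delta/2$ with probability at most $e^{-c\delta^2N}$.

Take a union bound over a $\delta/20$-net of such families, which has $e^{o(N)}$ points. Lemma 4, with $r$ a small multiple of $\delta^2N$, passes from the net to all families and from $\Gamma$ to $O$. ∎

## 4. Pseudo-orbits and Theorem 1

A sequence $\hat z$ is an *$\varepsilon$-pseudo-orbit up to $T'$* if $\|\hat z_{t+1}-V_tF_t(\hat z_{[t]})\|\le\varepsilon$ for $-1\le t<T'$.

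Under (A), $F_t$ is Lipschitz on bounded sets for the norm $\max_j\|h_j\|$, uniformly in $t$. Hence, if $\|\hat z_t\|\le B$ for $t<T'$, induction shows that the orbit $z$ of the same system satisfies
$$\|z_t-\hat z_t\|\le C^{t+1}\varepsilon\qquad\text{for all }t\le T'\text{ with }C^{t+1}\varepsilon\le1, \tag{3}$$
where $C=C(L,B)$.

The next lemma replaces the usual inversion of Gram matrices.

**Lemma 6.** Let $A,A'$ be linear maps from $\mathbb R^n$ into separable infinite-dimensional Hilbert spaces, with $|\|Ac\|-\|A'c\||\le\varepsilon|c|$ for all $c$. Then $\|UA-A'\|\le4n\varepsilon$ for some unitary $U$.

*Proof.* By polar decomposition it suffices to bound $|A|-|A'|$. Let $u,v$ be unit eigenvectors of $|A|,|A'|$, with eigenvalues $x,y$. The norms $\|A(u\pm v)\|$ and $\|A'(u\pm v)\|$ are at most $x+y+\varepsilon$, and for each sign they differ by at most $2\varepsilon$. Polarization gives
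$$|x^2-y^2|\,|u\cdot v|=|\langle Au,Av\rangle-\langle A'u,A'v\rangle|\le2\varepsilon(x+y+\varepsilon).$$
Thus $|x-y||u\cdot v|\le4\varepsilon$ if $x+y\ge\varepsilon$, and this bound is trivial otherwise. These numbers are the absolute entries of $|A|-|A'|$ in a pair of orthonormal bases. ∎

In the Haar system, define the *auxiliary strategy*
$$\hat z_{t+1}=V_t(I-P_t)F_t(\hat z_{[t]}),\qquad t\ge-1, \tag{4}$$
where $P_t$ projects on the current $G_{\sigma(t)}$. Each query lies in $M_{\sigma(t)}$, so $\hat z_t\in G_{\sigma(t)}$ for all $t$.

**Proposition 7.** Assume (A). Fix $B,r\ge1$, $n=T+1$, and a test with $k\le n$. For a suitable $C=C(L,B)$, suppose
$$\varepsilon:=Cn^{3/2}\sqrt{(n^2\log N+r)/N}\le1 .$$
Let $T'$ be the minimum of $T$ and the first time at which $\|\hat z_t\|>B$. With probability at least $1-e^{-r}$:

1. $\hat z$ is an $\varepsilon$-pseudo-orbit up to $T'$.
2. Some ideal system has an $\varepsilon$-pseudo-orbit $\hat Z_t\in G_{\sigma(t)}$ up to $T'$, with the same inner products as $\hat z$ on each side.
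3. The norms of $p$ evaluated on $\hat z$ and on $\hat Z$ differ by at most $\varepsilon$, at all tuples of times $t_i\le T'$ of equal parity with $\|\hat z_{t_i}\|\le B$.

*Proof.* Let $\tilde\Gamma a=\sum_{i\le n}a_i\tilde\gamma_i$. Fix a side, vectors $a_0,\dots,a_T,b\in\mathbb R^n$ with $|a_t|\le B$ and $|b|\le1$, and scalars with $\sum|c_t|\le1$. Put
$$\Phi(\Gamma)=\Big\|\Gamma b+\sum_tc_tF_t(\Gamma a_t,\Gamma a_{t-2},\dots)\Big\|,$$
summing over the times $-1\le t<T$ of that side.

Each coefficient $\omega_j$ of $F_t$ has mean equal to its value for $\tilde\Gamma$. As a function of the entries of $\Gamma$, it has Lipschitz constant $BN^{-1/2}\sum_i\sup|\partial_i\partial_jf_t|$. Take $s\ge1$. On $\{\|\Gamma\|\le2\}$, replacing these coefficients by their means changes $\Phi$ by at most $Cs/\sqrt N$, outside an event of probability $2n^2e^{-s^2/2}$.

After this replacement, $\Phi$ is $CN^{-1/2}$-Lipschitz and has mean square exactly $\Phi(\tilde\Gamma)^2$. It is therefore within $Cs/\sqrt N$ of $\Phi(\tilde\Gamma)$, except with probability $2e^{-s^2/2}$. The same argument applies to $\|p(\Gamma a_{t_1},\dots,\Gamma a_{t_k};\xi)\|$.

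On bounded sets, these quantities are Lipschitz in $(a,b,c)$ and in the operator $\Gamma$. Take a union bound over a $1/N$-net of parameters and over all tuples of times, which gives $\exp(Cn^2\log N)$ cases. Together with Lemma 4 this yields, with probability at least $1-e^{-r}$,
$$|\Phi(O)-\Phi(\tilde\Gamma)|\le\varepsilon_1:=C\sqrt{(n^2\log N+r)/N} \tag{5}$$
for all parameters at once, and likewise for $p$.

Write $\hat z_t=Oa_t$ using the isometry onto $G_{\sigma(t)}$, and put $\hat Z_t=\tilde\Gamma a_t$. This gives statement 3 and the equality of inner products.

Apply (5) with a single $c_t=\pm1$, polarize, and use (2). This gives $\|P_tF_t(\hat z_{[t]})\|\le C\varepsilon_1$ for $t<T'$, which is statement 1.

Now (5) with $b=0$ gives
$$\Big|\,\Big\|\sum_{t<T'}c_t\hat Z_{t+1}\Big\|-\Big\|\sum_{t<T'}c_tF_t(\hat Z_{[t]})\Big\|\,\Big|\le C\sqrt n\,\varepsilon_1|c| .$$
By (2), Lemma 6 supplies unitaries $M_\sigma\to G_{1-\sigma}$ for which statement 2 holds. ∎

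*Proof of Theorem 1.* Apply Proposition 7 with $B+1$ in place of $B$. By (3) in the ideal system, $\|\hat z_{T'}\|=\|\hat Z_{T'}\|\le B+1$, so $T'=T$. Now use (3) in both systems, together with statement 3. Powers of $n$ are absorbed in $C^{T+1}$. ∎

## 5. Linear stability

From now on assume the hypotheses of Theorem 2. Put $B=1+\sup_t\|Z_t\|$ and $\|h\|_\lambda=\sum_j\lambda^j\|h_j\|$. All systems below have $\|\xi^\sigma\|$ bounded by a fixed constant.

On sets bounded in $\|\cdot\|_\lambda$, the map $F_*$ is Lipschitz and $\|F_t-F_*\|\le C\lambda^t$. By (C) and dominated convergence, $\|Z_{[t]}-\bar Z_t\|_\lambda\to0$. Consequently $\mathbb E\mathsf F^2=v_{1-\sigma}$ on side $\sigma$.

The partial derivative of $F_*$ in $h_j$ is
$$J_j(h)y=\kappa(\partial_jf_*-\omega_j)\,y+\sum_i\langle\partial_i\partial_jf_*,y\rangle\Big[\kappa'\Big(f_*-\sum_l\omega_lh_l\Big)-\kappa h_i\Big], \tag{6}$$
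with everything evaluated at $h$. The same formula holds for $F_t$.

Let $u=(u_0,u_1)$, with $u_\sigma\in L^2(\Omega_\sigma)$ and $\|u_\sigma\|\le B$. For $\eta\le1$, a family of operators is *$\eta$-close to $u$* if
$$J_{t,j}=J_j(\bar u_{\sigma(t)})+D_{t,j}+E_{t,j}. \tag{7}$$
Here $E_{t,j}$ has operator norm at most $\eta\lambda^j$, and $D_{t,j}$ is multiplication by a function with supremum norm at most $4L^2\lambda^j$ and $L^2$ norm at most $\eta\lambda^j$. The operator $D_{t,j}$ need not be small in operator norm.

Suppose $h,h'$ are within distance $R\le1$ of $\bar u_{\sigma(t)}$ in $\|\cdot\|_\lambda$, and $F$ is $F_t$ or $F_*$. Integrating (6) along the segment gives
$$F(h)-F(h')=\sum_jJ_{t,j}(h_j-h_j'),\quad\text{with }J_{t,j}\text{ as in (7) and }\eta=C(R+\lambda^t). \tag{8}$$
Indeed, by (F), the functions $\partial_jf$ and $\partial_i\partial_jf$ differ in $L^2$ from their reference values by at most $C(R+\lambda^t)$ times $\lambda^j$ and $\lambda^{i+j}$ respectively. The first term of (6) produces $D_{t,j}$, and the second produces $E_{t,j}$.

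For a finite interval $I$ of times, define
$$(\mathcal L_Iy)_t=y_t-V_{t-1}\sum_jJ_{t-1,j}\,y_{t-1-2j}\qquad(t\in I),$$
where $y_s=0$ outside $I$ and $\|y\|^2=\sum_t\|y_t\|^2$. This operator is block triangular with identity diagonal, so it is invertible. Its norm is at most a constant $\Lambda\ge1$.

Call $u$ *$\delta$-fixed* if, for both $\sigma$,
$$\big|\|u_\sigma\|^2-v_\sigma\big|\le\delta,\qquad\|V_\sigma F_*(\bar u_\sigma)-u_{1-\sigma}\|\le\delta .$$

**Lemma 8.** There are $\delta,\eta_0>0$ and $K\ge1$ with the following property. Take any system with a splitting whose $G_\sigma$ are $\delta$-Gaussian, a $\delta$-fixed pair with $u_\sigma\in G_\sigma$, and a family $\eta_0$-close to it. Then, for every $I$,
$$\|y\|\le K\|\mathcal L_Iy\|\qquad\text{whenever all }y_t\in S_{\sigma(t)} .$$

*Proof.* Here $o(1)$ means a quantity tending to zero as $\delta,\eta_0\to0$, uniformly in the system and in $I$. Terms with index $j$ are $O(\lambda^j)$, so $o(1)$ bounds for each $j$ can be summed by dominated convergence.

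*Four subspaces.* Put $e_\sigma=u_\sigma/\|u_\sigma\|$ and $m_\sigma=V_\sigma^{-1}e_{1-\sigma}\in M_\sigma$. On each side, let $\Pi_1,\dots,\Pi_4$ project on
$$M\ominus m,\qquad\mathbb Rm,\qquad\mathbb Re,\qquad G\ominus e .$$
Then $\Pi_aV_\sigma=V_\sigma\Pi_{5-a}$. So the influence of component $b$ on component $a$ is given by the blocks $\Pi_{5-a}J_{t,j}\Pi_b$.

Evaluate $f^\circ,\mathsf F,d_j,w_j$ at $(u_\sigma,\xi)$. Then $m=\mathsf F/\sqrt{v_{1-\sigma}}+o(1)$, and up to $o(1)$ in operator norm, $J_j:=J_j(\bar u_\sigma)$ acts by
$$y\mapsto d_jy+(\kappa'f^\circ-\kappa u_\sigma)\langle w_j,y\rangle. \tag{9}$$

For any unit $g\in G\ominus e$, the triple $(u_\sigma,g,\xi)$ is close in $W_2$ to an independent triple in which $g$ is standard normal. Hence, for a fixed continuous function $\varphi(u_\sigma,\xi)$,
$$\|\Pi_4\varphi\|=o(1)\quad\text{if $\varphi$ has linear growth}, \tag{10}$$
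$$\|\Pi_4(\varphi-\mathbb E\varphi)\Pi_4\|=o(1)\quad\text{if $\varphi$ is bounded}. \tag{11}$$
In (10), $\varphi$ is a vector. In (11) it is a self-adjoint multiplication operator, so it suffices to check the quadratic form.

*Blocks above the diagonal.* By (9) and (10), the vectors $J_je$, $J_jm$, $J_j^*e$ and $J_j^*m$ have $o(1)$ projections under $\Pi_4$. Since $\mathbb Ed_j=0$, (10) and (11) give $\Pi_4J_j\Pi_4=o(1)$.

Write $v=v_\sigma$, and let primes on $d_j,\mathsf F$ denote derivatives in $a$. We have $d_j'=\kappa w_j$ and $\mathbb E[Z_*f^\circ]=0$. Gaussian integration by parts gives
$$v\langle e,J_je\rangle\to\mathbb E[d_jZ_*^2]-\kappa v\,\mathbb E[w_jZ_*]=v\,\mathbb Ed_j=0 .$$
So all six blocks of $J_j$ with $b>a$ are $o(1)$.

*Diagonal blocks $a=1,4$.* Put $d(\zeta)=\sum_j\zeta^jd_j$. Applying (11) to the products $d_id_j$ gives
$$\|d(\zeta)\Pi_4\|=\|\Pi_4d(\zeta)\|\le\sqrt{\chi_\sigma(\zeta)}+o(1)$$
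uniformly on $|\zeta|=1$. By (10), the rank-one term of (9) is negligible here. So $\sum_j\zeta^j\Pi_{5-a}J_j\Pi_a$ obeys the same bound.

*Diagonal blocks $a=2,3$.* These are scalars. Integration by parts gives
$$\mathbb E[Z_*d_j\mathsf F]-\kappa v\,\mathbb E[w_j\mathsf F]=v\,\mathbb E[d_j\mathsf F'],\qquad\mathsf F'=d(1).$$
Put $\psi_\sigma(\zeta)=\mathbb E[d(\zeta)d(1)]$. Then
$$\sum_j\zeta^j\langle e,J_jm\rangle\to\sqrt{\frac{v_\sigma}{v_{1-\sigma}}}\,\psi_\sigma(\zeta),\qquad\sum_j\zeta^j\langle m,J_je\rangle\to\sqrt{\frac{v_\sigma}{v_{1-\sigma}}}\,\alpha_\sigma(\zeta).$$
By Cauchy–Schwarz and (S1), $|\psi_0\psi_1|<1$ on the unit circle.

*The perturbation.* For every $Q>0$,
$$\|D_{t,j}y\|\le\lambda^j\big(Q\eta_0+4L^2\|(|y|-Q)_+\|\big).$$
Up to sign, a unit vector in the range of $\Pi_2$, $\Pi_3$ or $\Pi_4$ has law $W_2$-close to a fixed law. Hence $D_{t,j}\Pi_b$ and its adjoint are $o(1)$ for $b\ge2$. Only $\Pi_1D_{t,j}\Pi_1$ survives. It lies in block $(a,b)=(4,1)$, below the diagonal.

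*Conclusion.* Compress $\mathcal L_I$ to sequences with $y_t\in S_{\sigma(t)}$. Up to $o(1)$, the result is a bounded lower triangular $4\times4$ block operator with diagonal entries $\mathrm{Id}-\mathcal A_a$. Each $\mathcal A_a$ is the compression to $I$ of a causal 2-periodic convolution that exchanges the two sides. For $a=2,3$ we use the limiting scalars. Compression to an interval respects products of causal operators.

For $a=1,2,4$, the symbol of $\mathcal A_a^2$ has norm at most some fixed $q<1$ on the unit circle, by (S1). So $\|\mathcal A_a^2\|\le q$ by Parseval's identity.

For $a=3$, the symbol is $\zeta\alpha_0\alpha_1$. By (S2), $(1-\zeta\alpha_0\alpha_1)^{-1}$ is analytic near the closed unit disc, so it defines a bounded causal convolution.

In all four cases, $(\mathrm{Id}-\mathcal A_a)^{-1}=(\mathrm{Id}+\mathcal A_a)(\mathrm{Id}-\mathcal A_a^2)^{-1}$ is bounded uniformly in $I$. Forward substitution bounds the inverse of the triangular operator, and the $o(1)$ error can then be absorbed. ∎

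**Lemma 9.** There are $\ell\in\mathbb N$ and $\rho_0<1$ with the following property. Suppose a family as in (7) has $\|\mathcal L_I^{-1}\|\le4K$ whenever $|I|\le\ell$. Then for every $I$, the $(t,s)$ block of $\mathcal L_I^{-1}$ has norm at most $16K\rho_0^{t-s}$.

*Proof.* The part of $\mathcal L_I$ that shifts time by $i\ge1$ has norm at most $C\lambda^{i/2}$. The cutoffs $\phi_s=\ell^{-1/2}\mathbf 1_{[s,s+\ell)}$ satisfy
$$\sum_s\phi_s(t)^2=1,\qquad\sum_s(\phi_s(t+i)-\phi_s(t))^2\le2i/\ell .$$
By hypothesis, $\|\phi_sy\|\le4K\|\mathcal L_I\phi_sy\|$. Commute $\phi_s$ with $\mathcal L_I$ and sum the squares over $s$:
$$\|y\|\le4K\Big(\|\mathcal L_Iy\|+C\sum_i\lambda^{i/2}\sqrt{2i/\ell}\,\|y\|\Big).$$
For large $\ell$, this gives $\|\mathcal L_I^{-1}\|\le8K$.

Conjugating by the weights $\rho_0^{-t}$ changes $\mathcal L_I$ by at most $C\sum_i\lambda^{i/2}(\rho_0^{-i}-1)$. This is at most $1/(16K)$ for $\rho_0$ near 1. The conjugated inverse then has norm at most $16K$. ∎

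We now remove the restriction $y_t\in S_{\sigma(t)}$ in the Haar system.

**Lemma 10.** There are $\eta\in(0,\eta_0]$ and $c>0$ with the following property. Fix any even $t_0$, and let $u=(\hat z_{t_0},\hat z_{t_0+1})$ be given by (4). For large $N$, with probability at least $1-e^{-cN}$: if $u$ is $\delta$-fixed, then
$$\|\mathcal L_I^{-1}\|\le4K\quad\text{for every family $\eta$-close to $u$ and every }|I|\le\ell. \tag{12}$$
The family may depend on $V$ in any way.

*Proof.* By periodicity, assume $I\subset[0,\ell]$. Then $\mathcal L_I$ involves at most $\ell^2$ operators $J_{t,j}$.

*Rounding.* Delete each $E_{t,j}$, and round the entries of $D_{t,j}$ toward zero to multiples of $\sqrt\eta$. The family remains $\eta$-close, and $\mathcal L_I$ changes by at most $2\ell\sqrt\eta$. By Chebyshev's inequality, each rounded $D_{t,j}$ has at most $\eta N$ nonzero entries. So $I$ and the rounded operators belong to a deterministic list of size at most
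$$(\ell+1)^2\big[(e/\eta)(1+8L^2/\sqrt\eta)\big]^{\ell^2\eta N}.$$
Choose $\eta$ so that this is at most $e^{c(\delta)N/2}$ for large $N$, and so that $2\ell\sqrt\eta\le1/(4K)$.

*Strategies.* Take an item of the list and one of the at most $\ell N$ coordinate unit vectors $y^0$ of the sequence space. Consider the following strategy.

1. Run (4) up to time $t_0+1$. This determines the operators $J_j(\bar u_\sigma)$.
2. With $\mathcal L$ the rounded operator, compute $y=(\Lambda^2-\mathcal L^*\mathcal L)^{\lceil\log^2N\rceil}y^0$.
3. Query each $y_t$.

It uses $O(\log^2N)$ queries. Its final splitting has $u_\sigma\in G_\sigma$ and $y_t\in S_{\sigma(t)}$. By Lemma 5 and a union bound, with probability at least $1-e^{-cN}$ all these strategies produce $\delta$-Gaussian spaces. On this event, if $u$ is $\delta$-fixed, Lemma 8 gives $\|\mathcal Ly\|\ge\|y\|/K$ for each of them.

*The least singular value.* Suppose some rounded $\mathcal L$ has a singular value below $1/(2K)$. Some $y^0$ has overlap at least $(\ell N)^{-1/2}$ with the corresponding right singular vector. For that start $y\ne0$, and the component of $y$ on singular values above $3/(4K)$ has relative norm at most
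$$\sqrt{\ell N}\left(\frac{\Lambda^2-9/(16K^2)}{\Lambda^2-1/(4K^2)}\right)^{\lceil\log^2N\rceil}\to0 .$$
Thus $\|\mathcal Ly\|\le(3/(4K)+o(1))\|y\|$, a contradiction. Undoing the rounding proves (12). ∎

Fix this $\eta$. In any system, call $u$ *stable* if (12) holds.

## 6. Proof of Theorem 2

Call a sequence $\hat z$ *$\beta$-settled at $t_0$* if $\|\hat z_t\|\le B$ for $t\le t_0+2$, and
$$\|\hat z_{[t]}-\bar{\hat z}_t\|_\lambda\le\beta,\qquad\big|\|\hat z_t\|^2-v_{\sigma(t)}\big|\le\beta\qquad(t_0\le t\le t_0+2).$$
The quantities in this definition are continuous functions of finitely many inner products.

**Lemma 11.** There is $\beta>0$ such that, for each even $t_0$ with $\lambda^{t_0}\le\beta$, there are $\varepsilon_0,C'>0$ and $\rho<1$ with the following property. In any system, let $\hat z$ be an $\varepsilon$-pseudo-orbit up to $T'\ge t_0+2$, with $\varepsilon\le\varepsilon_0$, that is $\beta$-settled at $t_0$. Then $u=(\hat z_{t_0},\hat z_{t_0+1})$ is $\delta$-fixed. If $u$ is stable, then the orbit $z$ satisfies
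$$\|\hat z_t\|\le B+1,\quad\|z_t-\hat z_t\|\le C'\varepsilon\quad(t\le T'),\qquad\|z_{t+2}-z_t\|\le C'\rho^t\quad(t\ge0).$$

*Proof.* Constants written $C$ do not depend on $\beta$ or $t_0$. Using (3), choose $\varepsilon_0\le\beta$ so that $\|z_t-\hat z_t\|\le\beta$ for $t\le t_0+1$.

The pseudo-orbit relations at $t_0$ and $t_0+1$, together with $\|\hat z_{t_0+2}-\hat z_{t_0}\|\le\beta/\lambda$, give
$$\|V_\sigma F_*(\bar u_\sigma)-u_{1-\sigma}\|\le C\beta .$$
So $u$ is $\delta$-fixed for small $\beta$.

Fix $R\le1$ such that, for small $\beta$ and $t\ge t_0$, (8) yields $\eta$-close operators. Suppose that
$$y_{t+1}=V_t\sum_jJ_{t,j}y_{t-2j}+q_{t+1}$$
holds from $t=t_0+1$ up to some time, with an $\eta$-close family. Treat the terms with $t-2j\le t_0+1$ as forcing. Then Lemma 9 gives
$$\|y_t\|\le C\sum_{s=t_0+2}^t\rho_0^{t-s}\big(\|q_s\|+\lambda^{(s-t_0)/2}Y\big),\qquad Y=\|y_{[t_0]}\|_\lambda+\|y_{[t_0+1]}\|_\lambda . \tag{13}$$
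We apply this three times, with $y_t$ defined for all integers $t$.

*Trapping.* Let $y_t$ be $z_t-u_{\sigma(t)}$ or $\hat z_t-u_{\sigma(t)}$. Then $Y\le C\beta$. Suppose $\|y_{[s]}\|_\lambda\le R$ for $t_0\le s\le t$. By (8) for $F_*$, the bound (13) applies up to time $t+1$ with $\|q_s\|\le C\beta$. It gives $\|y_{[t+1]}\|_\lambda\le C\beta$.

Choose $\beta$ with $C\beta\le R$. By induction, the histories of $z$ stay within $R$ of $\bar u_\sigma$ forever, and those of $\hat z$ do so up to $T'$. In particular $\|\hat z_t\|\le B+1$.

*Shadowing.* Take $y=z-\hat z$ and use (8) for $F_t$. Here $\|q_s\|\le\varepsilon$, and $Y\le C^{t_0+3}\varepsilon$ by (3). So (13) gives $\|y_t\|\le C'\varepsilon$.

*Convergence.* Take $y_t=z_{t+2}-z_t$ and use (8) for $F_*$. Here $\|q_s\|\le C\lambda^s$ and $Y\le C$. So (13) gives geometric decay. ∎

*Proof of Theorem 2.* By (C), choose an even $t_0$ with $\lambda^{t_0}\le\beta$ at which $Z$ is $\beta/2$-settled. By (F) and induction on time, each covariance of $Z^N$ converges to the corresponding covariance of $Z$.

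Apply Proposition 7 with threshold $B+1$, with $T\ge t_0+2$, and with $r$ such that $\varepsilon$ is below a sufficiently small constant. By (3) in the ideal system, $T'\ge t_0+2$ and $\hat Z$ is $\beta$-settled for large $N$. So is $\hat z$, since it has the same inner products. By Lemma 11, both reference pairs are $\delta$-fixed.

In the ideal system, $G_\sigma$ is $\delta$-Gaussian for large $N$ and $S_\sigma$ is the whole space. So its reference pair is stable by Lemma 8. The Haar reference pair is stable by Lemma 10.

Lemma 11 now gives $\|\hat z_{T'}\|\le B+1$, hence $T'=T$. With probability at least $1-e^{-r}-e^{-cN}$, it also gives
$$\|z_t-\hat z_t\|+\|Z_t^N-\hat Z_t\|\le C\varepsilon\qquad(t\le T), \tag{14}$$
$$\|z_{t+2}-z_t\|+\|Z^N_{t+2}-Z^N_t\|\le C\rho^t\qquad(t\ge0). \tag{15}$$

For (a), take $T=t_0+2$ and $r=cN$ with $c$ small, and use (15).

For (b), take $T=\lceil C\log N\rceil$ with $\rho^T\le1/N$, and $r=\log^3N$. Then $\varepsilon=O(N^{-1/2}\log^3N)$. Statement 3 of Proposition 7 and (14) give $\mathrm{Err}_T(p)\le C\varepsilon$. By (15), any later time can be replaced by $T$ or $T-1$ at cost $O(1/N)$.

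For (c), the bound on $Z^N$ in (15) is deterministic and passes to $Z$. So the convergence of the SE norms at fixed times is uniform over all times. Combine this with (b) and the Borel–Cantelli lemma. ∎

## 7. Proof of Corollary 3

**Reduction to (1).** Put $z_t=V^{\mathsf T}(r_t-x)$ for even $t$ and $z_t=r_t-x$ for odd $t$. Let $\xi^0=(s,\tilde w)$, where $s$ lists the singular values and $\tilde w$ is $U^{\mathsf T}w$, truncated or padded with independent $N(0,\Delta)$ entries to length $N$. Let $\xi^1=x$. Almost surely the empirical laws converge in $W_2$, and we condition on this data.

The algorithm is (1) with $\kappa(\omega)=1/(1-\omega)$, $f_{-1}=\mathbb EX-x$, and
$$f_t=\frac{\Delta a+\tau_ts\tilde w}{\Delta+\tau_ts^2}\quad(t\text{ even}),\qquad f_t=\vartheta(x+a;\tau_t)-x\quad(t\text{ odd}).$$
Also $\|\hat x_t-x\|=\|f_t(z_t;\xi)\|$.

On both sides, for $Z\sim N(0,\tau)$ and parameter $\tau$, we have $f=Z-\mathbb E[Z\mid\mathcal O]$. The observation $\mathcal O$ is $(S,\tilde w-SZ)$ on side 0 and $X+Z$ on side 1. Integration by parts gives $\tau\omega=\mathbb E[Zf]=\mathbb Ef^2=m_\sigma(\tau)$. It follows that $\mathbb EZ_t^2=\tau_t$.

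**The stability parameters.** We have $m_\sigma'(\tau)=\mathbb E(f')^2$. On side 0 this is a direct calculation. On side 1 it follows from the identities $\vartheta'=\operatorname{Var}(X\mid\mathcal O)/\tau$ and $dm_1/d(1/\tau)=-\mathbb E[\operatorname{Var}(X\mid\mathcal O)^2]$ [17]. Therefore
$$\Psi_\sigma'=\frac{\mathbb E(f')^2-\omega^2}{(1-\omega)^2}=\chi_\sigma\ge0 .$$

With input variance $v$ and parameter $\tau$, the output variance is $(\mathbb Ef^2-\omega^2v)/(1-\omega)^2$. Its partial derivative in $\tau$ vanishes at $\tau=v$, for two reasons. First, $\mathbb Ef^2$ is minimized there. Second, the derivative of the quotient in $\omega$ is $2(\mathbb Ef^2-\omega v)/(1-\omega)^3=0$.

Its partial derivative in $v$ is $\alpha_\sigma$, so $\alpha_\sigma=\Psi_\sigma'$. With $\Psi=\Psi_1\circ\Psi_0$, both (S1) and (S2) thus reduce to $\Psi'(v_0)<1$.

**Condition (C).** Comparison with the linear estimator gives $\Psi_1\le\operatorname{Var}X$. The maps $\Psi_\sigma$ are nondecreasing, $\Psi_0\ge\Psi_0(0+)=\Delta/\mathbb ES^2$, and $\Psi_1>0$. So $\tau_{2t+\sigma}$ decreases to some $v_\sigma>0$.

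As in [11], we have $\mathbb EZ_sZ_t=\tau_t$ for $s\le t$ of equal parity. Indeed, suppose this holds for $(s,t)$. Then $Z_s-Z_t$ is independent of $(Z_t,\xi)$, and $F_s-F_t$ is a function of $Z_s-Z_t$ and the observation $\mathcal O_t$. So $F_s-F_t$ is orthogonal to $f_t$. It is orthogonal to $Z_t$ by (2), and hence to $F_t$. This gives the claim for $(s+1,t+1)$.

The same argument starts the induction, because $F_{-1}-F_t$ is a function of $\mathcal O_t$ for odd $t$. Hence $\mathbb E(Z_{t+2}-Z_t)^2=\tau_t-\tau_{t+2}\to0$.

**Almost every noise level is stable.** The denoiser is not affine, so $\Psi_1'>0$. Also $\partial_\Delta\Psi_0>0$, and therefore $\partial_\Delta\Psi>0$. Thus $v_0(\Delta)$ is nondecreasing, and so it is differentiable almost everywhere. At any point of differentiability,
$$v_0'(\Delta)\,\big(1-\Psi'(v_0)\big)=\partial_\Delta\Psi>0 .$$
This forces $\Psi'(v_0)<1$.

**Regularity.** Since $\Psi'(v_0)<1$, the sequences $\tau_{2t+\sigma}$ converge geometrically. On side 0, the coefficients of $a$ and $\tilde w$ and their $\tau$-derivatives are bounded.

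On side 1, the first three $r$-derivatives of $\vartheta$ are bounded, and the $\tau$-derivatives of $\vartheta,\vartheta',\vartheta''$ are $O(1+|r|)$, locally uniformly in $\tau>0$. For bounded $X$ this follows by differentiating the posterior moments. For Bernoulli–Gaussian $X$ it follows from $\vartheta=c_1r/(1+c_2e^{-c_3r^2})$, where the $c_i$ are smooth positive functions of $\tau$. So (F) holds.

Finally, choose $\omega_{\max}<1$ strictly above the supremum of the SE values of $\omega$. Modify $\kappa$ outside $[0,\omega_{\max}]$ so that (A) holds. With probability at least $1-e^{-cN}$, the empirical coefficients stay in $[0,\omega_{\max}]$ forever: Theorem 1 shows this up to a large fixed time, and Theorem 2(a) shows it afterwards. On this event the modification has no effect.

Theorem 2(a) and Borel–Cantelli now give the convergence statement. For the mean-square error, apply Theorem 2(c) to constant multiples of $f_*^\sigma$ and of finitely many $f_t$, and use $f_t\to f_*^{\sigma(t)}$. ∎
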